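# A short proof of the Sun–Zhou theorems on deformed Apéry-like series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Zhou proved that the sum over the positive integers of the $n$-th derivative of $x^{-s}\binom{2x}{x}^{-1}$ is a combination of cyclotomic multiple zeta values of level 3, up to a factor $i\sqrt3$ when $s=1$. For $s=4$ they proved that ordinary multiple zeta values suffice. We give short proofs of these statements for all $s$ and $n$. The case $s=4$ is a telescoping sum, obtained from the identity $\frac1{t(1-t)}=\frac1t+\frac1{1-t}$. The level 3 statements follow from one substitution in the beta integral. All the integrals converge, and both arguments give closed formulas.

## 1. Introduction

For integers $s\ge1$, $n\ge0$ and real $x>0$, put
$$
f_s(x)=\frac1{x^s\binom{2x}{x}}=\frac{\Gamma(x+1)^2}{x^s\,\Gamma(2x+1)},\qquad 
\mathscr A_{s,n}=\sum_{k=1}^\infty f_s^{(n)}(k).
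$$
Let $\mathfrak Z_w(N)$ be the $\mathbb Q$-span of the numbers
$$
\operatorname{Li}_{a_1,\dots,a_d}(z_1,\dots,z_d)=\sum_{\ell_1>\dots>\ell_d>0}\frac{z_1^{\ell_1}\cdots z_d^{\ell_d}}{\ell_1^{a_1}\cdots \ell_d^{a_d}},
$$
where the $a_j$ are positive integers with sum $w$, each $z_j^N=1$, and $(a_1,z_1)\ne(1,1)$. This space is closed under complex conjugation. For $N=1$ its generators are the multiple zeta values (MZVs) $\zeta(a_1,\dots,a_d)$ of weight $w$.

We prove all three main theorems of Sun and Zhou [9, Theorems 1.1–1.3].

**Theorem.** *For every integer $n\ge0$:*

* **(a)** $\mathscr A_{1,n}\in i\sqrt3\,\mathfrak Z_{n+1}(3)$;
* **(b)** $\mathscr A_{s,n}\in\mathfrak Z_{n+s}(3)$ *for every integer $s\ge2$;*
* **(c)** $\mathscr A_{4,n}\in\mathfrak Z_{n+4}(1)$.

### Previous work

Sun [8] conjectured particular evaluations of these sums. Hou and Sun [6] proved $\mathscr A_{2,n}\in\mathfrak Z_{n+2}(1)$ by the Wilf–Zeilberger (WZ) method.

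Sun and Zhou [9] prove (a) and (b) in three stages. They express the sums at level 6, convert them to multiple Clausen values by fibrations of generalized polylogarithms, and then bring those values down to level 3. For (c) they introduce a counter-term made of five polylogarithms with variable parameters. They analyse it by differential equations and induction, and then take regularized limits.

Patel [7] proved the conjectured evaluations of $\mathscr A_{4,n}$ for $n\le5$, using a four-parameter WZ identity and computer certificates. Zhou [10, §4] later generalized (c), in a treatment that uses hypergeometric series, including nearly-poised ${}_5F_4$ series, and the WZ method.

### What is new

The contribution of this paper is the proof.

* For (c), we write down a combination $F$ of four convergent integrals satisfying $F(x-1)-F(x)=9f_4(x)$. Hence $9\mathscr A_{4,n}=F^{(n)}(0)$, and the multinomial theorem expands this into MZVs. The same argument proves the Hou–Sun theorem.
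* For (a) and (b), we move the path of the beta integral before summing. This gives level 3 integrals directly, with no intermediate stage at level 6.

The proof uses no counter-terms, regularization, fibrations, hypergeometric transformations, WZ certificates, relations among MZVs, or computer algebra. Beyond basic analysis, its only input is the standard integral representation (1) of multiple polylogarithms.

It also gives the closed formulas (8), (12) and (13). In particular, $9\mathscr A_{4,n}/n!$ and $3\mathscr A_{2,n}/n!$ are explicit *integer* combinations of MZVs.

### Sources of the ideas

For integer $x$, the integrals $T_w(x)$ of §3 are Akhilesh's double tails of MZVs, and Lemma 2 is a form of his recurrence ([1, Theorem 5], [2, Proposition 1]). No novelty is claimed for the identities of §3 at integer $x$. Our observation is that they hold for real $x$, and that differentiating them proves (c). We prove them from scratch.

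A Möbius map is also used to reach level 3 in [9, Proposition 3.3]; see also Au [3]. Here such a map is applied to the beta integral itself. Lemma 1 is a case of the usual shuffle argument for iterated integrals.

## 2. Iterated integrals

Fix $N\ge1$. On $(0,1)$ put
$$
\theta_0=\frac{dt}{t},\qquad \theta_b=\frac{b\,dt}{1-bt}=-d\log(1-bt)\quad(b^N=1).
$$
By a *form* we mean an integer linear combination of these. Let $\Delta_m=\{0<t_1<\dots<t_m<1\}$. For a word in forms, write
$$
I(\alpha_1\cdots\alpha_m)=\int_{\Delta_m}\alpha_1(t_1)\cdots\alpha_m(t_m).
$$
Inside a word, $\alpha^j$ means the letter $\alpha$ repeated $j$ times. A word is *admissible* if its first letter does not involve $\theta_0$ and its last letter does not involve $\theta_1$.

We use the following standard fact [4, 5], which comes from expanding geometric series. If $b_1,\dots,b_d$ are $N$-th roots of unity, the $a_j$ are positive integers, and $(a_d,b_d)\neq(1,1)$, then
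$$
I\bigl(\theta_{b_1}\theta_0^{a_1-1}\cdots\theta_{b_d}\theta_0^{a_d-1}\bigr)
=\operatorname{Li}_{a_d,\dots,a_1}\Bigl(b_d,\frac{b_{d-1}}{b_d},\dots,\frac{b_1}{b_2}\Bigr),\tag{1}
$$
and the integral converges absolutely. By multilinearity, the integral of any admissible word of length $w$ is an integer combination of the generators of $\mathfrak Z_w(N)$.

**Lemma 1.** *Let $\alpha_1,\dots,\alpha_m$ and $\beta_0,\dots,\beta_m$ be forms, where $\beta_0$ does not involve $\theta_0$ and $\beta_m$ does not involve $\theta_1$. On $\Delta_m$ put*
$$
L=\int_0^{t_1}\beta_0+\int_{t_1}^{t_2}\beta_1+\dots+\int_{t_m}^1\beta_m .
$$
*Then*
$$
\frac1{n!}\int_{\Delta_m}L^n\,\alpha_1(t_1)\cdots\alpha_m(t_m)
=\sum_{j_0+\dots+j_m=n}I\bigl(\beta_0^{j_0}\alpha_1\beta_1^{j_1}\cdots\alpha_m\beta_m^{j_m}\bigr),
$$
*provided that each word on the right is admissible or contains the zero form.*

*Proof.* Expand $L^n/n!$ by the multinomial theorem, and use
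$$
\frac1{j!}\Bigl(\int_a^b\beta\Bigr)^j=\int_{a<u_1<\dots<u_j<b}\beta(u_1)\cdots\beta(u_j),
$$
which holds by symmetry. Fubini's theorem applies because the resulting integrals converge absolutely. ∎

## 3. Proof of (c)

Take $N=1$, so that $\theta_0=dt/t$ and $\theta_1=dt/(1-t)$. For a nonempty binary word $w=\varepsilon_1\cdots\varepsilon_m$, define
$$
T_w(x)=\int_{\Delta_m}P^x\,\theta_{\varepsilon_1}(t_1)\cdots\theta_{\varepsilon_m}(t_m),\qquad P=t_1(1-t_m).
$$
We have $P\le t_j(1-t_j)\le\frac14$ for every $j$. For $x>0$ this gives $P^x\le\prod_j\bigl(t_j(1-t_j)\bigr)^{x/m}$, so the integral converges.

**Lemma 2.** *Let $x>0$, and let $v,w$ be binary words with $w$ nonempty. Then*
$$
T_0(x)=T_1(x)=f_1(x),\qquad T_{0w}(x)=T_{w1}(x)=\frac{T_w(x)}{x},\tag{2}
$$
$$
T_{1v0}(x-1)-T_{1v0}(x)=T_{0v0}(x)+T_{0v1}(x)+T_{1v1}(x).\tag{3}
$$

*Proof.* Both $T_0(x)$ and $T_1(x)$ equal the beta integral $B(x,x+1)=f_1(x)$. For the rest of (2), integrate out the first variable of $T_{0w}$, or the last variable of $T_{w1}$.

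Since $\frac1{t(1-t)}=\frac1t+\frac1{1-t}$, we have
$$
P^{-1}\,\theta_1(t_1)\,\theta_0(t_m)=(\theta_0+\theta_1)(t_1)\;(\theta_0+\theta_1)(t_m).
$$
Thus $T_{1v0}(x-1)$ is the sum of the four integrals $T_{avb}(x)$ with $a,b\in\{0,1\}$. This is (3). ∎

Apply (3) to five words and simplify by (2). In the table, the functions in the right column are evaluated at $x$.

| $w$ | $T_w(x-1)-T_w(x)$ |
|---|---|
| $10$ | $T_{00}+T_{01}+T_{11}=3f_2$ |
| $1000$ | $T_{0000}+T_{0001}+T_{1001}=2f_4+T_{100}/x$ |
| $1110$ | $T_{0110}+T_{0111}+T_{1111}=2f_4+T_{110}/x$ |
| $1100$ | $T_{0100}+T_{0101}+T_{1101}=T_{100}/x+T_{10}/x^2+T_{110}/x$ |
| $1010$ | $T_{0010}+T_{0011}+T_{1011}=f_4+2T_{10}/x^2$ |

Put
$$
F=2T_{1000}+2T_{1110}-2T_{1100}+T_{1010}.
$$
In this combination of the last four rows, $T_{100}$, $T_{110}$ and $T_{10}$ cancel, leaving
$$
F(x-1)-F(x)=9f_4(x)\qquad(x>0).\tag{4}
$$

Now let $w=1v0$ have length $m$. By (3), the integral $T_w(x)$, whose integrand is positive, converges for all $x>-1$. Also $|\log P|^n=O(P^{-\delta})$ for every $\delta>0$. So we may differentiate under the integral sign:
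$$
T_w^{(n)}(x)=\int_{\Delta_m}P^x(\log P)^n\,\theta_{\varepsilon_1}(t_1)\cdots\theta_{\varepsilon_m}(t_m)\qquad(x>-1).\tag{5}
$$
As $P\le\frac14$, it follows that $|T_w^{(n)}(K)|\le4^{-K}|T_w^{(n)}(0)|\to0$ when $K\to\infty$.

Differentiate (4) $n$ times and sum over $x=1,2,\dots$. The sum telescopes. Treating the first row of the table in the same way, we get
$$
9\mathscr A_{4,n}=F^{(n)}(0),\qquad 3\mathscr A_{2,n}=T_{10}^{(n)}(0).\tag{6}
$$

It remains to expand these derivatives. With $\sigma=\theta_0+\theta_1$, we have
$$
-\log P=\int_{t_1}^1\theta_0+\int_0^{t_m}\theta_1=\int_0^{t_1}\theta_1+\int_{t_1}^{t_m}\sigma+\int_{t_m}^1\theta_0 .
$$
By (5) and Lemma 1, $T_w^{(n)}(0)=(-1)^n\,n!\,M_n(w)$, where
$$
M_n(w)=\sum_{j_0+\dots+j_m=n}I\bigl(\theta_1^{j_0}\,\theta_{\varepsilon_1}\sigma^{j_1}\theta_{\varepsilon_2}\cdots\sigma^{j_{m-1}}\theta_{\varepsilon_m}\,\theta_0^{j_m}\bigr).\tag{7}
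$$
Every word here starts with $\theta_1$ and ends with $\theta_0$, so it is admissible. By (1), $M_n(w)$ is a sum of MZVs of weight $n+m$. Equation (6) now reads
$$
\begin{aligned}
\mathscr A_{4,n}&=\frac{(-1)^n\,n!}{9}\Bigl(2M_n(1000)+2M_n(1110)-2M_n(1100)+M_n(1010)\Bigr),\\
\mathscr A_{2,n}&=\frac{(-1)^n\,n!}{3}\,M_n(10).
\end{aligned}\tag{8}
$$
This proves (c), and also $\mathscr A_{2,n}\in\mathfrak Z_{n+2}(1)$. ∎

## 4. Proof of (a) and (b)

Take $N=3$, $\omega=e^{2\pi i/3}$ and $\rho=e^{\pi i/3}=-\bar\omega$. We use three forms:
$$
\eta=\theta_1-\theta_{\bar\omega},\qquad 
\lambda=\theta_1+\theta_{\bar\omega}-2\theta_\omega,\qquad 
\kappa=\theta_0+2\theta_\omega .
$$

**Step 1: move the path.** Put $y=u(1-u)$. In the strip $0<\operatorname{Re}u<1$ we have $\operatorname{Re}y>0$, and we use the principal branch of $\log y$. For $x>0$,
$$
f_1(x)=\tfrac12B(x,x)=\int_0^{1/2}y^{x-1}\,du=\operatorname{Re}\int_0^{\rho}y^{x-1}\,du.\tag{9}
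$$
The last equality holds because $y$ is positive and $du$ is purely imaginary on the vertical segment from $\frac12$ to $\rho$.

The path
$$
u=\frac{\rho\,(1-t)}{1-\omega t},\qquad 0\le t\le1,
$$
runs from $\rho$ to $0$. It lies in the strip for $t<1$, since $\operatorname{Re}u=\frac{(1-t)^2}{2(1+t+t^2)}$. By Cauchy's theorem we may use it, reversed, in (9). (An arc of radius $\epsilon$ about $u=0$ contributes only $O(\epsilon^x)$.)

Using $1+\omega+\bar\omega=0$, we find on this path
$$
1-u=\frac{\bar\rho\,(1-\bar\omega t)}{1-\omega t},\qquad 
y=\frac{(1-t)(1-\bar\omega t)}{(1-\omega t)^2},\qquad 
1-y=\frac{-3\omega t}{(1-\omega t)^2}.
$$
From now on we regard $y$ as a function of $t$. Then $y(0)=1$, and $|y(t)|\le1-t$ because $|1-\omega t|=|1-\bar\omega t|\ge1$. Taking logarithmic derivatives gives
$$
-\frac{du}{y}=d\log\frac{1-u}{u}=\eta,\qquad -d\log y=\lambda,\qquad d\log(1-y)=\kappa.
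$$
These formulas, with $\eta=\frac{(1-\bar\omega)\,dt}{(1-t)(1-\bar\omega t)}$, yield
$$
\frac{y}{1-y}\,\lambda=\kappa,\qquad \frac{y}{1-y}\,\eta=\frac{i}{\sqrt3}\,\theta_0.\tag{10}
$$

Equation (9) becomes $f_1(x)=\operatorname{Re}\int_0^1y^x\eta$. Since $\int_t^1y^x\lambda=y(t)^x/x$, integrating out $t_s,\dots,t_2$ in turn shows that, for every $s\ge1$,
$$
f_s(x)=\operatorname{Re}\int_{\Delta_s}y(t_s)^x\;\eta(t_1)\lambda(t_2)\cdots\lambda(t_s).
$$

**Step 2: differentiate and sum.** Suppose $n+s\ge2$. Differentiating $n$ times and summing the geometric series over $x=1,2,\dots$ gives
$$
\mathscr A_{s,n}=\operatorname{Re}\int_{\Delta_s}\bigl(\log y(t_s)\bigr)^n\,\frac{y(t_s)}{1-y(t_s)}\;\eta(t_1)\lambda(t_2)\cdots\lambda(t_s).\tag{11}
$$

To justify both operations, put $\ell(t)=-\log(1-t)$. We have $|\eta|,|\lambda|\le4\theta_1$, and hence $|\log y|\le4\ell$. Take the absolute value of the differentiated integrand and integrate out $t_1,\dots,t_{s-1}$. The result is at most a constant times
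$$
(1-t)^{x-1}\ell(t)^{n+s-1},\qquad t=t_s.
$$
This is integrable on $(0,1)$, locally uniformly in $x>0$. Its sum over $x=1,2,\dots$ is $\ell(t)^{n+s-1}/t$, which is integrable because $n+s\ge2$. Dominated convergence therefore applies.

**Step 3: read off the result.** In (11), absorb the factor $y/(1-y)$ into the last form by (10). Then apply Lemma 1 with
$$
L=-\log y(t_s)=\int_0^{t_s}\lambda,
$$
that is, with $\beta_0=\dots=\beta_{s-1}=\lambda$ and $\beta_s=0$. For $s\ge2$ and $n\ge0$ we obtain
$$
\mathscr A_{s,n}=(-1)^n\,n!\sum_{j=0}^n\binom{j+s-2}{j}\operatorname{Re}I\bigl(\lambda^{n-j}\,\eta\,\lambda^{j+s-2}\,\kappa\bigr),\tag{12}
$$
where the binomial coefficient counts the solutions of $j_1+\dots+j_{s-1}=j$. For $s=1$ and $n\ge1$ we obtain
$$
\mathscr A_{1,n}=\frac{(-1)^{n+1}\,n!}{\sqrt3}\operatorname{Im}I(\lambda^n\theta_0).\tag{13}
$$

All these words have length $n+s$. They are admissible, since $\lambda,\eta$ do not involve $\theta_0$ and $\kappa,\theta_0$ do not involve $\theta_1$. So each integral $J$ in (12) or (13) lies in $\mathfrak Z_{n+s}(3)$, as does $\bar J$. Finally,
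$$
\operatorname{Re}J=\frac{J+\bar J}{2},\qquad \frac{\operatorname{Im}J}{\sqrt3}=i\sqrt3\cdot\frac{\bar J-J}{6}.
$$
This proves (b), and (a) for $n\ge1$.

The remaining case follows from the real integral in (9):
$$
\mathscr A_{1,0}=\int_0^{1/2}\frac{du}{1-u+u^2}=\frac{\pi}{3\sqrt3}
=i\sqrt3\cdot\frac{\operatorname{Li}_1(\bar\omega)-\operatorname{Li}_1(\omega)}{3}.
$$
The Theorem is proved. ∎

## 5. Examples

These examples are not needed for the proof. With duality and the classical evaluations of MZVs of weight at most 5, formulas (8) and (13) give
$$
\begin{aligned}
9\mathscr A_{4,0}&=4\zeta(4)-2\zeta(3,1)+\zeta(2,2)=\tfrac{17}{4}\zeta(4),\\
-9\mathscr A_{4,1}&=16\zeta(5)-4\zeta(4,1)+4\zeta(3,2)+8\zeta(2,3)=22\zeta(5),\\
\tfrac32\mathscr A_{2,2}&=6\zeta(4)+4\zeta(3,1)+\zeta(2,2)=\tfrac{31}{4}\zeta(4),\\
\mathscr A_{1,1}&=\tfrac1{\sqrt3}\operatorname{Im}\bigl(\zeta(2)+\operatorname{Li}_2(\bar\omega)-2\operatorname{Li}_2(\omega)\bigr)=-\sqrt3\,\operatorname{Im}\operatorname{Li}_2(\omega).
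\end{aligned}
$$
They agree with the tables in [9]. As in that paper, rewriting higher-weight values in terms of a chosen small set of constants is a separate computation and is not part of the Theorem.
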